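# On the exact twisted chiral potential and rigid special geometry for ADE fibered 4-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute to all instanton orders the twisted chiral potential $\widetilde W$ of the two dimensional $N=(2,2)$ theory engineered by an ADE singularity over a del Pezzo surface $B$. We obtain the four-point Yukawa couplings in closed form and prove the analogue of rigid special geometry for every such gauge group and base. Its metric is the intersection form of $B$ times the Cartan matrix. Previously this relation had been verified for $SU(2)$ and, on series expansions, for $SU(3)$, both over $\mathbb P^2$. The same geometry decides the question of supersymmetric vacua. Over $\mathbb P^2$ no non-zero 4-flux has a vacuum anywhere on the quantum Coulomb branch. Over every other del Pezzo surface, with generic Kähler class, isolated flux vacua are dense.

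## 1 Introduction

Geometric engineering [1] turns non-perturbative questions about gauge theories into period computations. For an ADE singularity over $\mathbb P^1$ the periods are those of a Seiberg–Witten curve. For a singularity over a complex surface, type IIA theory gives a two dimensional gauge theory and the curve is replaced by a surface.

Lerche [2] treated $SU(2)$ over $\mathbb P^2$. He identified $\widetilde W$ with a middle period and observed that it has no critical point. Kaste [3] treated $SU(3)$ over $\mathbb P^2$. He compared series expansions of the periods and Yukawa couplings and found that

$$C_{(4)}\sim(\partial^2\sigma_{D1})\cdot\eta^{(2)}\cdot(\partial^2\sigma_{D1})$$

holds, after symmetrization, if $\eta^{(2)}$ is chosen to be the Cartan matrix. He left open whether the flux breaks supersymmetry and what the dependence on the base means.

The factorization of four-point couplings before the rigid limit is known [4], as is its relation to the WDVV equations [5]. Flux potentials are discussed in [6], and $SU(N)$ singularities over surfaces with flux in [7]. To our knowledge the rigid theory has not been solved beyond the two examples above.

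In this paper we take any simply laced group, of rank $k$, and any del Pezzo surface $B$, of degree $d=c_1(B)^2$. We prove three results.

1. **Periods.** The special coordinates $\sigma$ and the $(10-d)k$ middle periods $\sigma_{D1,\mu}$ are given to all orders by (10)–(12).

2. **Rigid special geometry.** In special coordinates
$$C_{ijlm}=\eta^{\mu\mu'}\langle\partial_i\partial_j\sigma_{D1,\mu},\,\partial_l\partial_m\sigma_{D1,\mu'}\rangle=\frac1{(2\pi i)^2}\sum_{p=1}^k\kappa_p\,\mathcal Y(e_p)\,\partial_ie_p\,\partial_je_p\,\partial_le_p\,\partial_me_p .\tag{1}$$
Here $\eta$ is the intersection form of $B$, and $\langle\,,\rangle$ is the form whose Gram matrix on the simple roots is the Cartan matrix. The functions $e_p,\kappa_p$ depend only on the group, and the rational function $\mathcal Y$ depends only on the base. No symmetrization is needed.

3. **Vacua.** A non-zero flux can have a supersymmetric vacuum only if its square is negative. For $B=\mathbb P^2$ this never happens. For any other $B$, with generic Kähler class, the vacua of integral fluxes are dense.

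Our physical input is mirror symmetry, in the form stated in section 3.1. For $SU(N)$ over a toric base it is the scaling limit used in [2,3]. For the other groups and bases it is the usual ALE fibration prescription [8], which we do not derive from the A model. Everything else follows from the rigid surface so defined.

## 2 Fluxes and Fayet–Iliopoulos couplings

Let $\mathfrak h$ be the Cartan subalgebra, with $\langle\alpha,\alpha\rangle=2$ for roots, and let $h$ be the Coxeter number. The light fields on the Coulomb branch are $k$ twisted chiral multiplets, with scalars $\sigma\in\mathfrak h$. Their FI couplings are $\tau=\partial\widetilde W/\partial\sigma$, and a supersymmetric vacuum is a solution of $d\widetilde W=0$ [9].

The 4-fluxes that couple to $\sigma$ are classes $\nu\in H^2(B)\otimes\mathfrak h_{\mathbb R}$. We write $\nu=c_1(B)\otimes\nu^0+\sum_r\gamma_r\otimes\nu^r$, where $\gamma_1,\dots,\gamma_{9-d}$ span the complement of $c_1(B)$. Then

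$$\widetilde W=\langle\theta,\sigma\rangle+\sum_{\mu=0}^{9-d}\langle\nu^\mu,\sigma_{D1,\mu}\rangle ,\tag{2}$$

where we allow arbitrary real theta angles $\theta\in\mathfrak h_{\mathbb R}$.

In [3] the terms of $\widetilde W$ linear in $\sigma$ are not fixed. They matter for the vacuum problem, since an imaginary constant added to $\tau$ by hand can create a vacuum [2]. We fix them by requiring, as for any flux potential [6], that $\widetilde W$ be the period of a real cycle.

Field theory suggests the logarithmic term. Each root defines a line bundle $L_\alpha$ on $B$ with first Chern class $\langle\alpha,\nu\rangle$. The net number of chiral fields of charge $\alpha$ is

$$\chi(L_\alpha)-\chi(L_\alpha^{-1})=d\langle\alpha,\nu^0\rangle ,$$

as in [10]. Integrating them out should give

$$\widetilde W_{\rm 1\text{-}loop}=-\frac d{2\pi i}\sum_{\alpha>0}\langle\alpha,\nu^0\rangle\langle\alpha,\sigma\rangle\log\langle\alpha,\sigma\rangle .\tag{3}$$

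We use (3) only as a check.

## 3 The twisted chiral potential from the rigid surface

### 3.1 The rigid surface

**The base.** The mirror of $B$ is an elliptic fibration $U:Y\to\mathbb C$, obtained by deleting a fiber of type $I_d$ at infinity from a rational elliptic surface [11]. We assume the generic situation, with $12-d$ nodal fibers over distinct points $w_s$.

The surface $Y$ has a holomorphic 2-form $\Omega$ with simple poles at infinity. Write $\Omega=(2\pi i)^{-1}dU\wedge\zeta$. Let $\varpi=(\varpi_0,\varpi_1)$ be the periods of $\zeta$ on the fiber $U=E$, over cycles $A_0,A_1$ with $A_0\cdot A_1=1$. We take $A_0$ to vanish at infinity, and call $T$ the torus it sweeps out over a large circle. We normalize $\int_T\Omega=1$.

For $|E|>\max|w_s|$ the $I_d$ monodromy gives

$$\varpi_0=\sum_{n\ge0}\frac{a_n}{E^{n+1}},\qquad \varpi_1=-\frac d{2\pi i}\Big(\varpi_0\log E+\sum_{n\ge0}\frac{b_n}{E^{n+1}}\Big),\qquad a_n=\int_TU^n\,\Omega .\tag{4}$$

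For toric $B$, the function $U$ is a Laurent polynomial and $\Omega=(2\pi i)^{-2}d\log z_1\wedge d\log z_2$. In particular $U=z_1+z_2+q/(z_1z_2)$ for $\mathbb P^2$.

The orthogonal complement of the components of the $I_d$ fiber has rank $10-d$. By the Hodge index theorem it is negative semidefinite, with radical the fiber class. So we can choose $\gamma_1,\dots,\gamma_{9-d}\in H_2(Y,\mathbb Z)$ with negative definite intersection matrix. The mirror of the intersection form of $B$ is then

$$\eta=(d)\oplus(\gamma_r\cdot\gamma_{r'}),$$

of signature $(1,9-d)$.

**The group.** Let $I_1,\dots,I_k$ be basic Weyl invariants, with $I_k$ of degree $h$. Let $\phi(u)\in\mathfrak h$ be the multivalued solution of $I_j(\phi)=u_j$. Put $v=u_k$ and

$$\phi_E=\phi(u_1,\dots,u_{k-1},v-E).$$

We use the following standard facts [12]. For generic $u$, the function $\phi_E$ has $k$ branch points $e_p$. The monodromy around $e_p$ is the reflection in a root $\alpha_p$, and these roots are linearly independent. The monodromy at infinity is a Coxeter element $c$, which has no eigenvalue $1$. Near $e_p$, with $y=e_p-E$,

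$$\phi_E=\phi^\perp(E)+\tfrac12\alpha_p\,\rho_p\,y^{1/2}\big(1+O(y)\big),\tag{5}$$

where $\phi^\perp$ is holomorphic and orthogonal to $\alpha_p$. We set $\kappa_p=\rho_p^2/8$. By homogeneity, all $u$-derivatives of $\phi_E$ are $O(|E|^{-1/h})$ at infinity.

**The surface.** The rigid surface and its $\mathfrak h$-valued 2-form are

$$S_u=\{I_j(\phi)=u_j\ (j<k),\ \ I_k(\phi)=v-U\}\subset\mathfrak h\times Y,\qquad\lambda=\phi\,\Omega .\tag{6}$$

This is the analogue of the cameral form of the Seiberg–Witten curve [13]. It arises from the ALE space with moduli $(u_1,\dots,v-U)$, fibered over $Y$, by integrating the holomorphic 4-form over the vanishing spheres.

For $SU(N)$ the components of $\phi$ are the roots $x$ of

$$P(x)+U=0,\qquad P=x^N-u_1x^{N-2}-\dots-v .$$

Over a toric base this follows from the local mirror $\sum_{j=0}^N A^{(j)}t^j+U=0$, with 2-form $\log t\;\Omega$. One puts $t=1+\epsilon x$, tunes the polynomial to $\epsilon^NP(x)$, scales $U\to\epsilon^NU$ and lets $\epsilon\to0$. For $N=3$ and $B=\mathbb P^2$ it is the surface of [3].

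The Coulomb branch $\mathcal M$ is the set of $u$ with $e_p\ne w_s$ for all $p,s$. The periods live on its universal cover. Integrating $\lambda$ along the elliptic fibers gives the 1-form

$$\omega=\frac1{2\pi i}\,\varpi(E)\,\phi_E\,dE .\tag{7}$$

Its cycles are 1-cycles in the $E$-plane, punctured at the $w_s$ and $e_p$, with coefficients in $H_1(\text{fiber},\mathbb R)\otimes\mathfrak h_{\mathbb R}$. Let $\mathcal H$ be the space of these cycles modulo boundaries of locally finite chains. This is parabolic homology, and it carries a non-degenerate intersection form $Q$ [14].

The Euler–Poincaré formula gives $\dim\mathcal H$ as the sum of the codimensions of the local invariants, minus twice the rank $2k$. The codimension is $k$ at each $w_s$, $2$ at each $e_p$ and $2k$ at infinity. Hence

$$\dim\mathcal H=(12-d)k .\tag{8}$$

We argue below for distinct $e_p$. Suppose several of them collide away from the $w_s$. Their roots are independent, so the parabolic $H^1$ of a small disc around them vanishes, and every cycle can be pushed out of that disc. The periods are therefore holomorphic there, and our identities extend by continuity.

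### 3.2 The periods to all orders

The weak coupling region is $\max|w_s|<R<\min|e_p|$ for some $R$. There $\phi_E$ is single-valued on $|E|\le R$. For $x\in\mathfrak h_{\mathbb R}$ we define the following cycles.

* $\mathsf a(x)$ is the circle $|E|=R$ with coefficient $A_0\otimes x$. Its period is $\langle x,\sigma\rangle$.

* $\mathsf b_r(x)=\gamma_r\otimes x$, where $\gamma_r$ is represented by thimbles over $|E|<R$. Its period is $\langle x,\sigma_{D1,r}\rangle$.

* $\mathsf b_0(x)$ starts with the circle $|E|=R$, based at a point $E_0$, with coefficient $A_1\otimes x$. Since $A_1\to A_1-dA_0$ around the circle, we cancel the boundary with a tail from $E_0$ to infinity with coefficient $-dA_0\otimes x$. Finally we add $\frac d2\mathsf a(x)$. The period is $\langle x,\sigma_{D1,0}\rangle$.

A tail to infinity is a compact chain. It runs along a ray beyond all the $e_p$, and then once around a large circle with $x$ replaced by $(1-c)^{-1}x$. We write $\int^\infty$ for this integral. It equals the ordinary integral when that converges, and it has no boundary term at infinity under partial integration.

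Define

$$\ell(u)={\rm f.p.}\!\int_0^\infty\phi_E\,\frac{dE}E ,$$

where f.p. is the Hadamard finite part at $0$. In appendix A we show that

$$\ell=\sum_{\alpha>0}\alpha\,\langle\alpha,\phi\rangle\log\langle\alpha,\phi\rangle+L\phi ,\tag{9}$$

with a constant matrix $L$ fixed by the integral. Let $H_n=1+\frac12+\dots+\frac1n$ and $a_{n,r}=\int_{\gamma_r}U^n\Omega$. Then throughout the weak coupling region

$$\sigma=\sum_{n\ge0}\frac{a_n}{n!}(-\partial_v)^n\phi,\tag{10}$$

$$\sigma_{D1,r}=\sum_{n\ge0}\frac{a_{n,r}}{n!}(-\partial_v)^n\phi,\tag{11}$$

$$\sigma_{D1,0}=-\frac d{2\pi i}\sum_{n\ge0}\frac{(-\partial_v)^n}{n!}\Big[a_n\,\ell+(b_n+a_nH_n)\,\phi\Big].\tag{12}$$

The numbers $a_n,b_n,a_{n,r}$ do not depend on the group, and $\phi,\ell$ do not depend on the base. For the link between ADE singularity periods and the periods over $\mathbb P^1$, see [15].

To derive these formulas, write $\phi_E=\sum f_nE^n$ with $f_n=(-\partial_v)^n\phi/n!$. This series converges uniformly on $|E|\le R$, which gives (10) and (11).

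For (12), insert the series (4), which converge uniformly on the circle and on the tail. The term with index $n$ is

$$-\frac d{2\pi i}\Big[b_nf_n+a_n\Big(\frac1{2\pi i}\oint\frac{\phi_E\log E}{E^{n+1}}\,dE+\int_{E_0}^\infty\frac{\phi_E\,dE}{E^{n+1}}\Big)-\pi i\,a_nf_n\Big],$$

where the last piece comes from $\frac d2\mathsf a(x)$. Now $\frac1{2\pi i}\oint E^{j-1}\log E\,dE$ equals $E_0^j/j$ for $j\neq0$, and $\log E_0+\pi i$ for $j=0$. So the round bracket equals $M_n(\phi_E)+\pi if_n$, where

$$M_n(\phi_E)={\rm f.p.}\!\int_0^\infty\phi_E\,E^{-n-1}dE .$$

Partial integration gives $nM_n(\phi_E)=M_{n-1}(\partial_E\phi_E)+f_n$. Since $\partial_E\phi_E=-\partial_v\phi_E$, induction yields

$$M_n=\frac{(-\partial_v)^n\ell}{n!}+H_nf_n .$$

This proves (12). By (9), its term with $n=0$ reproduces (3).

For $\mathbb P^2$ only $n=3j$ contributes, with $a_{3j}=(3j)!\,q^j/(j!)^3$. The Frobenius method gives $b_{3j}=-a_{3j}(\frac13\log q+H_{3j}-H_j)$, up to a real shift of $\varpi_1$ by $\varpi_0$ that can be absorbed in $\theta$. Thus, for every ADE group,

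$$\sigma=\sum_{j\ge0}\frac{(-q)^j}{(j!)^3}\,\partial_v^{3j}\phi,\qquad
\sigma_{D1,0}=-\frac9{2\pi i}\sum_{j\ge0}\frac{(-q)^j}{(j!)^3}\,\partial_v^{3j}\Big[\ell+\big(H_j-\tfrac13\log q\big)\phi\Big].\tag{13}$$

### 3.3 The Yukawa couplings and rigid special geometry

**Bilinear relations.** Write $\omega_i=\partial_i\omega$, and similarly for higher derivatives. Each of these forms has a single-valued primitive $\chi$ near every puncture. At $w_s$ and at infinity we integrate from the puncture. At $e_p$ we integrate the expansion (5) term by term. Each form therefore defines a linear function on $\mathcal H$, which we identify with an element of $\mathcal H\otimes\mathbb C$.

By Poincaré duality [14],

$$Q(\omega',\omega'')=-\int\omega'_{\rm c}\wedge\omega'' .$$

Here $\omega'_{\rm c}$ is obtained from $\omega'$ by subtracting the differentials of its cut-off primitives. The coefficients are paired with $\langle\,,\rangle$ and with $\varpi\wedge\varpi'=\varpi_0\varpi_1'-\varpi_1\varpi_0'$. The sign is that of the complex orientation of $S_u$. For two holomorphic forms, Stokes' theorem gives

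$$Q(\omega',\omega'')=-2\pi i\sum_{\rm punctures}{\rm Res}\ \chi'\wedge\omega'' .\tag{14}$$

For derivatives of $\omega$ there is no residue at $w_s$, where the forms grow only logarithmically. There is none at infinity, where they are $O(|E|^{-1-1/h}\log|E|)\,dE$. At $e_p$, the singular parts of $\chi_i$ and $\omega_j$ are of order $y^{1/2}$ and $y^{-1/2}$. Hence

$$Q(\omega_i,\omega_j)=0 .\tag{15}$$

The same estimates show that the $\omega_i$ are square integrable, and that the cut-offs do not contribute to $Q(\omega_i,\bar\omega_j)$. So

$$g_{i\bar\jmath}:=Q(\omega_i,\bar\omega_j)=\frac1{\pi^2}\int_{\mathbb C}d^2E\ \,{\rm Im}(\bar\varpi_0\varpi_1)\,\big\langle\partial_i\phi_E,\overline{\partial_j\phi_E}\big\rangle .\tag{16}$$

This is positive definite, because ${\rm Im}(\bar\varpi_0\varpi_1)>0$ and the vectors $\partial_i\phi_E$ are independent. Where some $e_p$ collide, Fatou's lemma bounds the limit of $g$ from below by the same integral. Thus $g>0$ on all of $\mathcal M$.

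By (15) and (16), the real and imaginary parts of the $\omega_i$ span a positive definite subspace $\mathcal P_u\subset\mathcal H$ of dimension $2k$.

**The intersection form.** We claim that

$$Q(\mathsf a,\mathsf a)=Q(\mathsf a,\mathsf b_\mu)=0,\qquad Q\big(\mathsf b_\mu(x),\mathsf b_{\mu'}(x')\big)=\eta_{\mu\mu'}\langle x,x'\rangle .\tag{17}$$

Place the circle of $\mathsf a(x)$ outside the circles of the other cycles. It then meets only tails, and $A_0\cdot A_0=0$. The cycles $\mathsf b_r$ are disjoint from $\mathsf b_0$, and they intersect each other as the $\gamma_r$ do in $Y$.

For $\mathsf b_0(x)$ and $\mathsf b_0(x')$, use circles of different radii. Crossings of two tails contribute nothing. The tail of the inner cycle crosses the outer circle exactly once, and contributes $\pm d\langle x,x'\rangle$.

It remains to fix this sign. By (10) the components of $\sigma$ are independent functions, so the $\mathsf a(x)$ span an isotropic space $\mathcal A$ of dimension $k$. By (8), $\mathcal A^\perp$ has dimension $(11-d)k$, so it is spanned by $\mathcal A$ and the $\mathsf b_\mu$. Therefore $\mathcal H$ is the sum of $k$ hyperbolic planes and the span of the $\mathsf b_\mu$. With the minus sign its positive index would be $k$, contradicting $\dim\mathcal P_u=2k$. This proves (17), and shows that

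$$Q\ \text{has signature}\ \big(2k,\ (10-d)k\big).\tag{18}$$

Complete the basis by $k$ cycles which are isotropic, orthogonal to the $\mathsf b_\mu$ and dual to the $\mathsf a(x)$. Call their periods $\sigma_{D2}$. For two period vectors,

$$Q(\Pi,\Pi')=\langle\sigma,\sigma'_{D2}\rangle+\langle\sigma_{D2},\sigma'\rangle+\eta^{\mu\mu'}\langle\sigma_{D1,\mu},\sigma'_{D1,\mu'}\rangle .\tag{19}$$

**Factorization.** Following [2], we define the four-point coupling on the rigid surface, as

$$C_{ijlm}=-Q(\omega_i,\omega_{jlm}).$$

Differentiating (15) shows that $Q(\omega_i,\omega_{jl})$ is antisymmetric in $i,j$. It is also symmetric in $j,l$, so it vanishes. Differentiating once more gives

$$C_{ijlm}=Q(\omega_{ij},\omega_{lm}),$$

and shows that $C$ is a totally symmetric tensor.

Now use the components of $\sigma$ as coordinates. Then $\partial_i\partial_j\sigma=0$, and only the last term of (19) survives. This is the first equality in (1).

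In particular the product of Hessians in (1) is totally symmetric, which is an equation of WDVV type for the middle periods. For $\mathbb P^2$ there is a single value of $\mu$. If $\sigma_{D1,0}$ is expanded in simple roots, the metric is $\frac19$ times the Cartan matrix, the matrix that was obtained by matching in [3].

**The closed form.** Define

$$\mathcal Y(E)=-2\pi i\ \varpi\wedge\partial_E\varpi .$$

It is single-valued, and by (4) it behaves as $d/E^3$ at infinity.

Let $\Delta_s$ be the Hessian determinant of $U$ at the node over $w_s$, in coordinates where $\Omega=(2\pi i)^{-2}d\xi_1\wedge d\xi_2$. In the local model $U=w_s+\xi_1\xi_2$ we have $\Delta_s=-1$. The two periods are then $1$ and $\frac1{2\pi i}\log(E-w_s)$, to leading order. Rescaling $\Omega$ gives the general residue, so

$$\mathcal Y(E)=\sum_s\frac1{\Delta_s\,(E-w_s)},\qquad\quad\mathcal Y_{\mathbb P^2}(E)=\frac9{E^3-27q}.\tag{20}$$

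We evaluate (14) for $\omega_i$ and $\omega_{jlm}$. Only the component along $\alpha_p$ has a pole at $e_p$. By (5), its leading terms are

$$\partial_i\langle\alpha_p,\phi_E\rangle\simeq\tfrac12\rho_p\,\partial_ie_p\;y^{-1/2},\qquad
\partial_j\partial_l\partial_m\langle\alpha_p,\phi_E\rangle\simeq\tfrac38\rho_p\,\partial_je_p\,\partial_le_p\,\partial_me_p\;y^{-5/2}.$$

Moreover $\varpi(E')\wedge\varpi(E)\simeq-\frac{\mathcal Y(e_p)}{2\pi i}(E-E')$, and

$$\int_{e_p}^E(E-E')\,(e_p-E')^{-1/2}\,dE'=\tfrac43\,y^{3/2}.$$

The pairing along $\alpha_p$ supplies a factor $\frac12$. The numerical factors multiply to $\frac12\cdot\frac12\cdot\frac38\cdot\frac43=\frac18$. Therefore

$$\chi_i\wedge\omega_{jlm}=-\frac{\kappa_p\,\mathcal Y(e_p)}{(2\pi i)^3}\ \partial_ie_p\,\partial_je_p\,\partial_le_p\,\partial_me_p\ \frac{dE}{y}+\text{regular}.$$

Since ${\rm Res}\,dE/y=-1$, formula (14) gives the second equality in (1).

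For $SU(N)$, let $x_p$ be the critical points of $P$. Then $e_p=-P(x_p)$ and $\kappa_p=1/P''(x_p)$. Over $\mathbb P^2$, in the coordinates $u$, this gives

$$C_{ijlm}=-\frac9{(2\pi i)^2}\sum_{P'(x)=0}\frac{\partial_iP\;\partial_jP\;\partial_lP\;\partial_mP}{P''\,\big(P^3+27q\big)} .\tag{21}$$

For $N=2$ this is the coupling of [2]. In appendix B we show that for $N=3$ it is exactly the rigid limit of the couplings of the compact 4-fold used in [3].

### 3.4 Supersymmetric vacua

The potential (2) is the period of the real cycle

$$F=\mathsf a(\theta)+\sum_\mu\mathsf b_\mu(\nu^\mu)\in\mathcal A^\perp .$$

By (17), its square

$$F^2=\eta_{\mu\mu'}\langle\nu^\mu,\nu^{\mu'}\rangle$$

does not depend on $\theta$. Let $V=g^{i\bar\jmath}\,\partial_i\widetilde W\,\overline{\partial_j\widetilde W}$ be the scalar potential in the metric (16).

**A bound.** At every point of $\mathcal M$, and on every branch of $\widetilde W$,

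$$V\ \ge\ \tfrac12F^2 .\tag{22}$$

Moreover, if $F\neq0$ and $d\widetilde W=0$ at some point, then $F^2<0$.

To see this, decompose $F=f+\bar f+F_\perp$, with $f$ in the complex span of the $\omega_i$ and $F_\perp\in\mathcal P_u^\perp$. By (15), $\partial_i\widetilde W=Q(\omega_i,\bar f)$, so $V=Q(f,\bar f)$. Hence

$$F^2=2V+Q(F_\perp,F_\perp).$$

By (18), $\mathcal P_u^\perp$ is negative definite. Both statements follow.

This is the counterpart, for the quantum corrected Kähler moduli, of the classical sign condition on supersymmetric 4-flux [6]. Our $F^2$ has the opposite sign to the self-intersection on the 4-fold, because the exceptional curves intersect with minus the Cartan matrix.

**The base $\mathbb P^2$.** Here $F^2=9\langle\nu^0,\nu^0\rangle\geq0$. So for every ADE group, every non-zero flux and all theta angles, $\widetilde W$ has no critical point. Since

$$V\ge\tfrac92\langle\nu^0,\nu^0\rangle$$

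uniformly, the potential also stays away from zero near the discriminant and at infinity. This extends the observation of [2] to all ranks, and confirms the expectation of [3].

**The other bases.** Let $d\le8$, and assume that $p_r=\int_{\gamma_r}\Omega$ is not real for some $r$. This holds for generic $Y$, because the $e^{2\pi ip_r}$ are its $9-d$ moduli [16]. Under the mirror map it says that the Kähler class of $B$ is not proportional to $c_1(B)$.

We show that the points at which an integral flux has a non-degenerate vacuum are dense in $\mathcal M$. The argument adapts Green's density criterion for Noether–Lefschetz loci [17]. For dense sets of flux vacua in other 4-fold models, see [18].

The real fluxes with a vacuum at $u$ form the space

$$\mathcal A^\perp\cap\mathcal P_u^\perp=(\mathcal A+\mathcal P_u)^\perp .$$

Since $\mathcal A$ is isotropic and $\mathcal P_u$ is definite, $\mathcal A\cap\mathcal P_u=0$. So this space has constant dimension $(9-d)k$. These spaces form a real analytic vector bundle $\mathcal Z$ over the universal cover of $\mathcal M$. The Hessian determinant of $\widetilde W$ is a real analytic function on the connected manifold $\mathcal Z$.

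This function is not identically zero. Take a real regular $\phi_0\in\mathfrak h_{\mathbb R}$, put $\sigma=t\phi_0$ with $t$ large, and choose $\nu^0=\phi_0$. By (9)–(12) and homogeneity, with derivatives taken with respect to $\sigma$,

$$\partial\sigma_{D1,r}=p_r\mathbf 1+O(t^{-h}),\qquad\partial^2\sigma_{D1,r}=O(t^{-1-h}),\qquad\partial\sigma_{D1,0}=O(\log t).$$

Since ${\rm Im}\,p_r\ne0$, the equation ${\rm Im}\,\tau=0$ has a real solution $\nu^r=O(\log t)$, with the remaining flux components zero. The equation ${\rm Re}\,\tau=0$ then fixes $\theta$. Using $\sum_{\alpha>0}\alpha\otimes\alpha=h\langle\,,\rangle$ in (9), the Hessian at this vacuum is

$$\partial^2\widetilde W=-\frac{d\,h}{2\pi i\,t}\Big(\langle\,,\rangle+O(t^{-h}\log t)\Big),$$

which is non-degenerate.

The Hessian is therefore non-degenerate on a dense open subset of $\mathcal Z$. Let $(u,F)$ be a point of this subset. By the implicit function theorem, every flux close enough to $F$ has a non-degenerate vacuum close to $u$. Choose such a flux with rational components and clear denominators, which does not move the vacuum. This proves the density.

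## 4 Conclusion

For the rigid surface (6) of any ADE group over any del Pezzo base, we have obtained the twisted chiral potential to all orders and the Yukawa couplings in closed form. We have also proved the rigid special geometry relation between them, with a metric computed from intersection numbers.

Formula (10) explains the dependence on the base noted in [3]. It reads

$$\sigma=G_B(-\partial_v)\,\phi,\qquad G_B(t)=\sum_n a_n\,t^n/n! .$$

For toric $B$, the mirror theorem [19] identifies $G_B$ with the quantum period, a generating function of genus zero Gromov–Witten invariants of $B$. Conversely $\sigma$ determines $G_B$, because the $\partial_v^n\phi$ are non-zero and have distinct degrees. The dependence is physical: among del Pezzo bases, $\mathbb P^2$ is the only one on which no flux has a supersymmetric Coulomb vacuum for any Kähler class.

Our statements concern the local model. We have not imposed a tadpole condition, which would restrict the fluxes in the density statement. The metric (16) is not protected against corrections, so the numerical bound (22) refers to that metric. The existence or absence of critical points of $\widetilde W$ does not depend on it.

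## A The one-loop function

The right side of (9) is the gradient of the one-loop prepotential, which also appears in Dubrovin's almost duality [20]. We derive (9) from the integral defining $\ell$.

The function $\ell$ is holomorphic and multivalued on the complement of the root hyperplanes. Two of its branches differ by the integral of $\phi_E\,dE/E$ over a twisted cycle in $\mathbb C\setminus\{0\}$, parabolic at the $e_p$ and at infinity. By the Euler–Poincaré formula these cycles form a space of dimension $k$. It is spanned by the small circles around $0$, whose periods are the components of $2\pi i\phi$. So the Hessian of $\ell$ with respect to $\phi$ is single-valued. It is homogeneous of degree $-1$, because

$$\ell(t\phi)=t\,\ell(\phi)+h\,t\log t\ \phi .$$

Near a generic point of the hyperplane $\langle\alpha,\phi\rangle=0$, one branch point $e$ approaches $0$. There

$$\langle\alpha,\phi_E\rangle=\rho(E)\,(e-E)^{1/2},$$

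with $\rho$ holomorphic and non-zero, and $e^{1/2}$ is a local coordinate transverse to the hyperplane. The part $\rho(E)-\rho(0)$ contributes to $\ell$ a function holomorphic in $e^{1/2}$. For fixed small $E_1\neq0$, elementary integration gives

$${\rm f.p.}\!\int_0^{E_1}(e-E)^{1/2}\,\frac{dE}E=e^{1/2}\log e+\text{holomorphic in }e^{1/2}.$$

So the singular part of $\ell$ is $\alpha\langle\alpha,\phi\rangle\log\langle\alpha,\phi\rangle$.

The Hessians of the two sides of (9) thus differ by a function that is holomorphic outside codimension two, and hence entire. Being homogeneous of degree $-1$, it vanishes. The scaling law excludes an additive constant, and (9) follows.

## B The $SU(3)$ model over $\mathbb P^2$

The appendix of [3] lists the Yukawa couplings of the mirror of $X_{36}(18,12,3,1,1,1)$ in variables $(x,y,z)$. Put $X=1/x$, $Z_+=1-z$ and $Z_-=Z_+-2X$. The scaling used there is

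$$X=2\epsilon^3u^{3/2},\qquad Z_\pm=3\sqrt3\,\epsilon^3e_\pm,\qquad y=3\sqrt3\,\epsilon^9\Lambda^9 .$$

Here $e_\pm=v\pm2(u/3)^{3/2}$ are our branch points for $P=x^3-ux-v$.

Let $D_\pm=y-Z_\pm^3$. The discriminant factors of [3] become $\Delta_2\simeq D_+$ and $\Delta_3\simeq x^6D_-$. In the coordinates $X$ and $Z=Z_+$, the five couplings with no $y$ index are, to leading order in $\epsilon$,

$$C_{XXXX}=\frac1{D_-},\qquad C_{XXXZ}=-\frac1{2D_-},\qquad C_{XXZZ}=\frac1{4D_-},\qquad C_{XZZZ}=-\frac1{8D_-},$$

$$C_{ZZZZ}=-\frac{X\,(3Z^2-6XZ+4X^2)}{8D_+D_-}=\frac1{16}\Big(\frac1{D_-}-\frac1{D_+}\Big).$$

Together they form the quartic differential

$$\frac1{16}\Big(\frac{dZ_-^4}{D_-}-\frac{dZ_+^4}{D_+}\Big)\ \propto\ \frac{de_+^4}{e_+^3-27q}-\frac{de_-^4}{e_-^3-27q},\qquad q=\frac{\Lambda^9}{729}.$$

To pass to the rigid gauge, divide the periods by $X^{1/6}\propto u^{1/4}$. This turns the first two Picard–Fuchs operators of the compact model into $3\partial_u^2-u\partial_v^2$ and $(q\partial_q)^3+q\partial_v^3$, which annihilate (13).

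The couplings are then divided by $u^{1/2}$. Since $P''=\pm6(u/3)^{1/2}$ at the two critical points, the result is (21), up to a constant factor. The relation tested in [3] therefore holds to all orders for the couplings of the compact model.

As a check on (13), set $u=0$, so that $\phi\propto v^{1/3}$ and $\ell\propto v^{1/3}(\log v+\text{const})$. With $z_3=27q/v^3$, and up to multiples of $\sigma$ in the second formula,

$$\sigma\propto v^{1/3}\Big(1-\frac{10}{729}z_3+\dots\Big),\qquad
\sigma_{D1,0}\propto-9\sigma\log\sigma-\frac{11}{243}\,z_3\,\sigma+\dots$$

Both coefficients agree with the expansions in [3].
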